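\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Ri}{\mathrm{Ridge}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sharp convergence rates for gradient flow and ridge\\ beyond the squared loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the excess risk of early-stopped gradient flow, problem by problem, for a class of smooth convex losses that includes the logistic loss. The result holds for every sub-Gaussian design, every covariance and every bounded signal, as long as the effective dimension is at most of order $N/\log N$. The excess risk equals a deterministic quantity up to constants, with no remainder term, and up to a factor $1+o(1)$ when the variance dimension diverges. This quantity comes from a population flow in which each observation carries its own offset. The same holds for the ridge estimator. As a first consequence we obtain the bias--variance trade-off of early stopping in Gaussian logistic regression, a question raised by Wu, Bartlett, Telgarsky and Yu. As a second, we show that the dominance of gradient flow over ridge, known for least squares, is false for the logistic loss. It holds up to an explicit additive term, but there are Gaussian logistic problems on which ridge has excess risk of order at most $1/N$, while gradient flow has excess risk of order at least $N^{-6/7}$ at every stopping time.
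\end{abstract}

\section{Introduction}

We study supervised learning with a linear predictor and a convex loss. The data are $N\ge2$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\R^p\times\mathcal Y$, where $\mathcal Y\subset\R$. The matrix $\Sigma=\E[XX^\top]$ is invertible, with eigenvalues $\sigma_1\ge\dots\ge\sigma_p$ and eigenvectors $e_j$. For a loss $\ell:\R\times\mathcal Y\to\R_+$, primes denote derivatives in the first argument, and $r=-\ell'$ is the \emph{residual}. Put
\[
L(\beta)=\E\,\ell(\ip X\beta,Y),\qquad L_N(\beta)=\frac1N\sum_{i=1}^N\ell(\ip{X_i}\beta,Y_i).
\]
Let $\beta^*$ minimize $L$, and let $\cE(\beta)=L(\beta)-L(\beta^*)$ be the excess risk. With $u^*=\ip X{\beta^*}$, the noise, the Hessian and the score covariance are
\[
\xi=r(u^*,Y),\qquad H=\E[\ell''(u^*,Y)XX^\top],\qquad \Xi=\E[\xi^2XX^\top].
\]
Note that $\E[X\xi]=0$. The model need not be well specified.

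\paragraph{Two regularization methods.} Both depend on a parameter $t>0$.

\begin{Definition}
\emph{Gradient flow} is $\hat\beta^{\GF}_t=\hat\beta_t$, where $\frac d{ds}\hat\beta_s=-\nabla L_N(\hat\beta_s)$ and $\hat\beta_0=0$. \emph{Ridge} is the minimizer $\hat\beta_t^{\Ri}$ of $L_N(\beta)+|\beta|^2/(2t)$. Their \emph{filters} are $\varphi_t(x)=(1-e^{-tx})/x$ and $\varphi_t(x)=1/(x+t^{-1})$ respectively.
\end{Definition}

For the squared loss these are the spectral methods with filter $\varphi_t$. For other losses they are non-linear in the responses and have no closed form.

\begin{Assumption}\label{ass}
There are a constant $K\ge1$ and a non-increasing function $m:\R_+\to(0,\infty)$ such that:
\begin{enumerate}
\item $\|\ip Xv\|_{\psi_2}\le K\|v\|_\Sigma$ for all $v\in\R^p$;
\item $\ell(\cdot,y)$ is $C^3$, with $m(|u|+|y|)\le\ell''(u,y)\le K$ and $|\ell'''(u,y)|\le K$;
\item $\|Y\|_{\psi_2}$, $\|\ell(0,Y)^{1/2}\|_{\psi_2}$ and $\|\beta^*\|_\Sigma$ are at most $K$, and $\Xi\succeq\Sigma/K$.
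\end{enumerate}
\end{Assumption}

Item 3 bounds the signal-to-noise ratio. Nothing is assumed on $p$, on the spectrum, on the alignment of $\beta^*$, or on the dependence between the coordinates of $X$.

\begin{Example}\label{ex}
Item 2 covers the squared loss, the robust loss $\log\cosh(u-y)$ and the logistic loss. By \emph{Gaussian logistic regression} we mean $X\sim\mathcal N(0,\Sigma)$, $\mathcal Y=\{0,1\}$, $\ell(u,y)=\log(1+e^u)-yu$ and $\bP(Y=1|X)=\mu(u^*)$, where $\mu(u)=1/(1+e^{-u})$. Then $\Xi=H$, and Assumption~\ref{ass} holds with $K$ depending only on a bound on $\|\beta^*\|_\Sigma$.
\end{Example}

For the squared loss, the theory of individual problems is well developed. Tsigler and Bartlett \cite{TB} gave matching bounds for ridge. Lecu\'e, Li and Shang \cite{LLS} used the Feature Space Decomposition (FSD) to obtain matching bounds, up to a remainder, for analytic spectral methods. They compared methods through a pre-order in which gradient flow is at least as good as ridge, and asked that FSD be carried to a wider range of estimators. Wu et al.\ \cite{WBKLY} proved that gradient descent dominates ridge. Recently Kim et al.\ \cite{KFBLW} obtained tight bounds for gradient descent and showed that principal component regression dominates all monotone filters. Cheng \cite{Cheng} gave dimension-free deterministic equivalents for analytic filters. All of this work relies on the closed form of the estimator.

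Much less is known for other losses. Upper bounds for early stopping appear in \cite{WYW,WBTY,PZTT,BLR}, and for ridge in \cite{MOBR}. Exact descriptions exist when $p$ is proportional to $N$, for ridge \cite{SAH} and for gradient flow over bounded time horizons \cite{CCM}. Wu, Bartlett, Telgarsky and Yu \cite[Section 3.2]{WBTY} point out that their bounds for Gaussian logistic regression do not reveal the true trade-off between bias and variance. They leave this open and argue that the least squares tools cannot be transferred, because the Hessian changes along the path. We know of no matching bounds for early stopping with a non-quadratic loss that hold for an arbitrary covariance and signal.

\begin{framed}
\centering
We aim to find the excess risk of gradient flow and of ridge on each problem satisfying Assumption~\ref{ass}, and to decide whether the ordering of these two methods survives outside least squares.
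\end{framed}

\subsection{Structure of this paper and Notation}
Section~\ref{sec:fsd} introduces the decomposition and Section~\ref{sec:main} states the main results. Section~\ref{sec:order} compares the two methods, and Section~\ref{sec:concl} concludes. The remaining sections contain the proofs.

We write $|\cdot|$ for the Euclidean norm, $\|v\|_M^2=\ip v{Mv}$, and $\X$ for the matrix with rows $X_i^\top$. For $q\in\R^N$, $\|q\|_N^2=N^{-1}\sum_iq_i^2$. Products of vectors of $\R^N$ are taken coordinatewise. A function of $(X,Y)$ is identified with its vector of sample values when the context requires it. The constants $c,C$, and those in $\lesssim$ and $\asymp$, depend only on $K$ and $m$. A dot denotes a time derivative.

\section{The Feature Space Decomposition for a convex loss}\label{sec:fsd}

FSD \cite{LLS} splits $\R^p$ into the directions with $\sigma_j\gtrsim1/t$, which estimate the signal, and the others, which absorb noise. We use a smooth version of this split:
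\[
P=t\Sigma(I+t\Sigma)^{-1},\qquad Q=I-P,\qquad d_1=\Tr P,\qquad d_2=\Tr P^2 .
\]
Thus $d_1$ is the effective dimension. The \emph{variance dimension} $d_2\asymp\sum_j\min(1,t\sigma_j)^2$ is at most $d_1$, and it can be far smaller.

Gradient flow is a combination of the $X_i$, weighted by their accumulated residuals. Through the component $Q\hat\beta$, the prediction at $X_i$ therefore contains a multiple of the residuals of observation $i$ itself. The size of this effect is the leverage
\[
\lambda(x)=\frac1N\ip x{(\Sigma+t^{-1}I)^{-1}x},\qquad \E\lambda(X)=\frac{d_1}N .
\]
Population gradient flow ignores it, so we build it into the deterministic model.

\begin{Definition}[Effective estimators]\label{def:eff}
Let $\kappa=\min(\lambda(X),1)$. If the variables $\ip X{e_j}$ are independent and centered, the constant $\kappa=d_1/N$ may be used instead. The \emph{effective flow} is the solution $(\bar\beta_s,a_s)\in\R^p\times L^2$, $0\le s\le t$, started from zero, of
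\begin{equation}\label{eq:eff}
\dot{\bar\beta}_s=\E[X\bar r_s],\qquad \dot a_s=\frac\kappa t\,\bar r_s,\qquad \bar r_s=r(\ip X{\bar\beta_s}+a_s,Y).
\end{equation}
We put $\bar\beta^{\GF}_t=\bar\beta_t$. The \emph{effective ridge} $\bar\beta_t^{\Ri}=\bar\beta$ is defined by
\begin{equation}\label{eq:effr}
\bar\beta=t\,\E[X\bar r],\qquad a=\kappa\bar r,\qquad\bar r=r(\ip X{\bar\beta}+a,Y).
\end{equation}
\end{Definition}

The offset $a$ is a function of $(X,Y)$, while $\bar\beta$ is deterministic. System \eqref{eq:eff} has a Lipschitz right-hand side, hence a unique solution. Given $\bar\beta$, we define $a_s$ at each point $(x,y)$ by its scalar equation. System \eqref{eq:effr} has a unique solution because, with $a=\sqrt\kappa\,b$, it is the optimality condition of the strongly convex functional
\begin{equation}\label{eq:moreau}
(\beta,b)\mapsto\E\,\ell(\ip X\beta+\sqrt\kappa\,b,Y)+\tfrac12\E b^2+\frac{|\beta|^2}{2t}.
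\end{equation}

The ideas behind this definition have precedents. For the squared loss and constant $\kappa=t\tau$, equation \eqref{eq:eff} is linear and gives
\[
\beta^*-\bar\beta_t=(\Sigma+\tau I)^{-1}\big(\tau I+\Sigma e^{-t(\Sigma+\tau I)}\big)\beta^* .
\]
Here one recognizes the self-induced regularization of \cite{TB,KFBLW}. Minimizing \eqref{eq:moreau} over $b$ replaces the loss by a Moreau envelope, as in \cite{SC,SAH,ZKSSS}; see also \cite{Shamir}. Equation \eqref{eq:eff} can be viewed as a simple relative of the mean-field equations of \cite{CCM}. What we prove is that these models are accurate down to the scale $\sqrt{d_2/N}$ of the noise, whatever the spectrum.

\section{Main Results}\label{sec:main}

For either method, with its own $\bar\beta$ and $\varphi_t$, define
\[
\cR=\cE(\bar\beta)+\frac V{2N},\qquad V=\Tr\big(H\varphi_t(H)\,\Xi\,\varphi_t(H)\big).
\]
We will see that $V\asymp d_2$. For gradient flow in a well-specified logistic model, $V=\Tr(I-e^{-tH})^2$.

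\begin{Theorem}[Main result]\label{thm:main}
Grant Assumption~\ref{ass}, and let $\hat\beta$ be gradient flow or ridge. For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$, depending only on $\varepsilon,K,m$, with the following property. If
\begin{equation}\label{eq:regime}
N\ge C_\varepsilon(1+d_1)\log N,
\end{equation}
then, with probability at least $1-\varepsilon$,
\[
\|\hat\beta-\bar\beta\|_\Sigma^2\le C_\varepsilon\frac{d_2}N\qquad\text{and}\qquad C_\varepsilon^{-1}\cR\le\cE(\hat\beta)\le C_\varepsilon\cR .
\]
If moreover $d_2\ge C_\varepsilon$, then $|\cE(\hat\beta)/\cR-1|\le\varepsilon$ with probability at least $1-\varepsilon$.
\end{Theorem}

In Gaussian logistic regression the bias can be made explicit. Let $B(t)=\|e^{-t\Sigma}\beta^*\|_\Sigma^2$ be the bias of population gradient flow for least squares. From now on $C_\varepsilon$ may be enlarged, in \eqref{eq:regime} as well.

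\begin{Theorem}[The trade-off in logistic regression]\label{thm:logit}
Consider Gaussian logistic regression, and assume \eqref{eq:regime}. With probability at least $1-\varepsilon$,
\[
B(t/2)+\frac{d_2}N\le C_\varepsilon\Big(\cE(\hat\beta_t^{\GF})+\frac{d_1^2}{N^2}\Big)
\quad\text{and}\quad
\cE(\hat\beta_t^{\GF})\le C_\varepsilon\Big(B(ct)+\frac{d_2}N+\frac{d_1^2}{N^2}\Big).
\]
If $d_1^2\lesssim Nd_2$, the term $d_1^2/N^2$ can be removed from both inequalities.
\end{Theorem}

The condition $d_1^2\lesssim Nd_2$ holds whenever $p\lesssim N$, since $d_1^2\le pd_2$. Under \eqref{eq:regime} it also holds whenever $d_1\asymp d_2$.

\paragraph{Contribution to the theory of early stopping.} Theorems~\ref{thm:main} and~\ref{thm:logit} answer the question of \cite{WBTY} for gradient flow in the range \eqref{eq:regime}. When $d_1^2\lesssim Nd_2$, the trade-off is that of least squares, up to a constant change of time scale. For instance, let $\sigma_j\asymp j^{-\alpha}$ and $\sigma_j\ip{\beta^*}{e_j}^2\asymp j^{-\nu}$, with $\alpha,\nu>1$ and $p\ge N$. For $t\ge1$ satisfying \eqref{eq:regime}, the excess risk is of order
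\[
t^{-(\nu-1)/\alpha}+t^{1/\alpha}/N,
\]
with constants that also depend on $\alpha,\nu$. The minimum is of order $N^{-(\nu-1)/\nu}$. Up to logarithms, the bounds of \cite{WBTY} for gradient descent on this example are $N^{-(\nu-1)/(\alpha+\nu-1)}$ if $\nu\le\alpha+1$, and $N^{-\alpha/(\alpha+1)}$ otherwise.

\paragraph{Contribution to the FSD method.} Theorem~\ref{thm:main} carries FSD to estimators with no closed form. Even for the squared loss, it gives the exact constant and has no remainder, and its lower bound needs neither independent coordinates nor a small-ball condition. On the other hand, \cite{LLS,KFBLW,Cheng} treat many more filters, and \cite{KFBLW,Cheng} reach beyond \eqref{eq:regime}. Our proof replaces spectral calculus by energy estimates, applied to the error and to its time derivative.

\section{Pre-order of gradient flow and ridge}\label{sec:order}

For least squares, gradient flow is never worse than ridge by more than a constant factor \cite{LLS,WBKLY}. In general this is true up to the same additive term as above.

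\begin{Theorem}\label{thm:dom}
Grant Assumption~\ref{ass} and \eqref{eq:regime}. With probability at least $1-\varepsilon$,
\[
\cE(\hat\beta_t^{\GF})\le C_\varepsilon\Big(\cE(\hat\beta_t^{\Ri})+\frac{d_1^2}{N^2}\Big).
\]
If $d_1^2\lesssim Nd_2$, the last term can be removed.
\end{Theorem}

In particular, when $p\log N/N$ is small, gradient flow dominates ridge at every $t$, for every loss and design in our class. In high dimension the additive term cannot be dropped, even if both methods are tuned optimally.

\begin{Theorem}[The two methods are incomparable]\label{thm:sep}
For every $\varepsilon\in(0,1)$ and all $N$ large enough, there are two Gaussian logistic problems with $\|\beta^*\|_\Sigma\le2$ on which the following holds. Each inequality has probability at least $1-\varepsilon$.
\begin{enumerate}
\item On the first, $\cE(\hat\beta_t^{\Ri})\le C_\varepsilon/N$ for some $t$, while $\cE(\hat\beta_t^{\GF})\ge N^{-6/7}/C_\varepsilon$ for every $t>0$.
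\item On the second, $\cE(\hat\beta_t^{\GF})\le C_\varepsilon\log^2N/N$ for some $t$, while $\cE(\hat\beta_t^{\Ri})\ge N^{-1/2}/C_\varepsilon$ for every $t>0$.
\end{enumerate}
\end{Theorem}

Here $t$ is deterministic and is not restricted by \eqref{eq:regime}. Item 2 is the familiar saturation of ridge. Item 1 comes from the non-linearity. The offsets make the fitted model overconfident: they inflate the signal by a relative amount of order $\kappa^2$, an effect akin to the one found in \cite{SC}. Ridge keeps shrinking the strong directions, so it can be tuned to cancel the inflation. Gradient flow forgets its shrinkage of the strong directions exponentially fast. By the time it has learned a weak direction, nothing is left to cancel the inflation.

\section{Conclusions and Future Work}\label{sec:concl}

The risk of early stopping with a convex loss is the bias of one deterministic flow plus the variance of the linearized problem. The least squares picture is accurate up to $d_1^2/N^2$, and below that level it can fail.

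Several questions remain. We do not treat discrete step sizes, kernels with heavy-tailed features, or the overfitting regime beyond \eqref{eq:regime}. Our constants are not explicit, because we argue along sequences. We also do not know the largest possible advantage of ridge, or whether gradient flow always dominates it for the classification error.

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Replacing $X$ by $\sqrt t\,X$, $\beta$ by $\beta/\sqrt t$ and $s$ by $s/t$, we may assume $t=1$. Then $Q=(I+\Sigma)^{-1}$ and $\lambda(x)=\ip x{Qx}/N$. We use the dual norms
\[
|v|_+=\|v\|_{I+\Sigma},\qquad|F|_-=\|F\|_Q\le\|F\|_{\Sigma^{-1}} .
\]
In this section and the next we consider an arbitrary sequence of problems, with $K,m$ fixed and $(1+d_1)\log N/N\to0$. The symbols $o$, $O_P$, $o_P$ refer to this sequence. We put $\varrho=\sqrt{d_2/N}$, which tends to zero.

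We start with some elementary facts. For every matrix $M$, every fixed $q\ge2$ and every $f\in L^2$,
\begin{equation}\label{eq:mom}
\big\|\,|MX|\,\big\|_{L^q}\lesssim_q\Tr(M\Sigma M^\top)^{1/2},\qquad\|\E[Xf]\|_{\Sigma^{-1}}\le\|f\|_{L^2}.
\end{equation}
Since $\ell\ge0$ and $\ell''\le K$, we have $r^2\le2K\ell$. Hence $|r(u,y)|\lesssim\ell(0,y)^{1/2}+|u|$ and $\|\xi\|_{\psi_2}\lesssim1$.

Let $U$ be a random variable with $\|U\|_{L^2}\lesssim1$. For a large constant $R$, the Cauchy--Schwarz and Chebyshev inequalities give $\E[\ip Xv^2;\,|U|+|Y|>R]\le\|v\|_\Sigma^2/2$. Therefore
\begin{equation}\label{eq:curv}
\E[\ell''(U,Y)XX^\top]\succeq c\Sigma .
\end{equation}
In particular $H\asymp\Xi\asymp\Sigma$ in the Loewner order. The eigenvalues of $H$ and $\Sigma$ are then comparable, and $x\varphi_1(x)\asymp x/(1+x)$, so $V\asymp d_2$. With $e=\beta-\beta^*$, Taylor's formula and convexity along rays give
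\begin{equation}\label{eq:risk}
\min(\|e\|_\Sigma^2,\|e\|_\Sigma)\lesssim\cE(\beta)\lesssim\|e\|_\Sigma^2,\qquad\big|\cE(\beta)-\tfrac12\|e\|_H^2\big|\lesssim\|e\|_\Sigma^3 .
\end{equation}

Call a matrix $M\succeq0$ \emph{coercive} if $\ip v{Mv}\ge c|v|_+^2-C|v|^2$ for all $v$. This holds if $M\succeq c\Sigma$.

\begin{Lemma}[Energy estimate]\label{lem:energy}
If $\dot f_s=-M_sf_s+F_s$ on $[s_0,1]\subset[0,1]$ and the $M_s$ are coercive, then
\[
\sup_s|f_s|^2+\int_{s_0}^1|f_s|_+^2\,ds\lesssim|f_{s_0}|^2+\int_{s_0}^1|F_s|_-^2\,ds .
\]
If $M$ is coercive, then $|(I+M)^{-1}F|_+\lesssim|F|_-$.
\end{Lemma}
\begin{proof}
We have $\frac d{ds}|f|^2\le-c|f|_+^2+2C|f|^2+|F|_-^2/c$, and Gronwall's lemma applies. The second claim follows from $(1+C)(I+M)\succeq CI+M\succeq c(I+\Sigma)$.
\end{proof}

\subsection{The effective estimators and the event $\Omega$}

Write $\bar u_s=\ip X{\bar\beta_s}+a_s$ and $A_s=\int_0^s\bar r_{s'}\,ds'$, so that $a_s=\kappa A_s$. Write $u_s=\X\hat\beta_s$. For ridge we drop the index $s$ and put $A=\bar r$. The next two lemmas are proved in Section~\ref{sec:aux}.

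\begin{Lemma}\label{lem:eff}
\textup{(a)} $\|\kappa-\lambda(X)\|_{L^8}\lesssim\sqrt{d_2}/N$ and $\|\kappa\|_{L^8}\lesssim d_1/N$.

\textup{(b)} For both methods, $|\bar\beta_s|_+$, $\|\bar r_s\|_{\psi_2}$ and $\|\sup_s|a_s|\|_{\psi_2}$ are $\lesssim1$. Consequently $\|a_s\|_{L^4}\lesssim d_1/N$.

\textup{(c)} For the flow, $\int_{1/2}^1\|\dot{\bar u}_s\|_{\psi_2}^2\,ds\lesssim1$.
\end{Lemma}

For $U\in\R^N$, let $M(U)=N^{-1}\sum_i\ell''(U_i,Y_i)X_iX_i^\top$.

\begin{Lemma}\label{lem:omega}
There is an event $\Omega$, with $\bP(\Omega)\to1$, on which the following holds.

\textup{(a)} For all $\omega\in\R_+^N$ and all $v$,
\[
\frac1N\sum_i\omega_i\ip{X_i}v^2\lesssim\Big(\|\omega\|_N+\frac{d_1}N\|\omega\|_\infty\Big)|v|_+^2 .
\]
In particular $\|\X v\|_N\lesssim|v|_+$ and, by duality, $|\X^\top q/N|_-\lesssim\|q\|_N$.

\textup{(b)} $|\ip v{(M(u^*)-H)v}|\le o(1)|v|_+^2$ for all $v$.

\textup{(c)} $M(U)$ is coercive whenever $\|U\|_N\lesssim1$.

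\textup{(d)} $\|u^*\|_N$, $\sup_{s\le1}\|\bar u_s\|_N$ and $\sup_{s\le1}\|u_s\|_N$ are $\lesssim1$.
\end{Lemma}

From now on we work on $\Omega$.

\subsection{The noise absorption part}

For a deterministic function $f$ of $(X,Y)$, with sample values $f_i$, define
\[
G[f]=\frac1N\sum_iX_if_i-\E[Xf]\in\R^p,\qquad\eta[f]=\big(\ip{X_i}{QG[f]}-\kappa_if_i\big)_{i\le N}\in\R^N .
\]
The second quantity is the error made when the noise absorption part is replaced by the offsets.

\begin{Lemma}\label{lem:force}
We have $|PG[f]|_-\le\|QG[f]\|_\Sigma$, and
\[
\E\|QG[f]\|_\Sigma^2\lesssim\varrho^2\|f\|_{L^4}^2,\qquad\|\eta[f]_1\|_{L^4}\lesssim\varrho\|f\|_{L^8}.
\]
\end{Lemma}
\begin{proof}
The first claim holds because $\Sigma^{-1/2}P=\Sigma^{1/2}Q$. By \eqref{eq:mom}, $\|\,\|QX\|_\Sigma\|_{L^4}\lesssim\sqrt{d_2}$, which gives the second. For the third, write
\[
\eta[f]_1=\frac1N\sum_{j\ge2}\ip{QX_1}{X_jf_j-\E[Xf]}+(\lambda(X_1)-\kappa_1)f_1-\frac1N\ip{X_1}{Q\E[Xf]} .
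\]
Given $X_1$, the first term is a sum of independent centered variables. Its conditional $L^4$ norm is $\lesssim N^{-1/2}\|QX_1\|_\Sigma\|f\|_{L^8}$, so its $L^4$ norm is $\lesssim\varrho\|f\|_{L^8}$. The other two terms have $L^4$ norm $\lesssim\sqrt{d_2}\|f\|_{L^8}/N$, by Lemma~\ref{lem:eff}(a), by \eqref{eq:mom}, and because $\|P\|_{\mathrm{op}}\le\sqrt{d_2}$.
\end{proof}

\subsection{The estimation part}

\begin{Proposition}\label{prop:track}
For both methods, $\|\hat\beta-\bar\beta\|_\Sigma=O_P(\varrho)$.
\end{Proposition}
\begin{proof}
Put $\delta_s=\hat\beta_s-\bar\beta_s-QG[A_s]$. By Lemma~\ref{lem:force} it suffices to show $|\delta_1|_+=O_P(\varrho)$. On the sample,
\begin{equation}\label{eq:h}
h_s:=u_s-\bar u_s=\X\delta_s+\eta[A_s].
\end{equation}
Let $D_s=\int_0^1\ell''(\bar u_s+\theta h_s,Y)\,d\theta\in[0,K]^N$ and $M_s=\X^\top\diag(D_s)\X/N$. By Lemma~\ref{lem:omega}(c,d), $M_s$ is coercive.

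\emph{Step 1: the time average.} For the flow, $\dot{\hat\beta}_s=\X^\top r(u_s,Y)/N$. Since $I-Q=P$, we get
\begin{align}
\dot\delta_s&=\X^\top\big(r(u_s,Y)-\bar r_s\big)/N+PG[\bar r_s]\label{eq:d0}\\
&=-M_s\delta_s-\X^\top(D_s\eta[A_s])/N+PG[\bar r_s].\label{eq:d1}
\end{align}
Here and below we bound time integrals by Fubini's theorem and Markov's inequality. Lemmas~\ref{lem:energy} and~\ref{lem:force} give
\begin{equation}\label{eq:E0}
E_0:=\int_0^1|\delta_s|_+^2\,ds=O_P(\varrho^2).
\end{equation}
By \eqref{eq:h} and \eqref{eq:d1}, $\int_0^1\|h_s\|_N^2\,ds$ and $\int_0^1|\dot\delta_s|_-^2\,ds$ are $O_P(\varrho^2)$ too.

\emph{Step 2: the final time.} In this step integrals and suprema are over $[1/2,1]$, and $\chi_s=s-1/2$. For any $C^1$ path $f$, differentiating $\chi^2|f|_+^2$ gives
\begin{equation}\label{eq:interp}
\sup\chi^2|f|_+^2\lesssim\int|f|_+^2+\Big(\int|f|_+^2\Big)^{1/2}\Big(\int\chi^2|\dot f|_+^2\Big)^{1/2}.
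\end{equation}
Differentiate \eqref{eq:d0}, using $\dot u=\dot{\bar u}+\X\dot\delta+\eta[\bar r]$. This gives $\ddot\delta=-M(u_s)\dot\delta+F_s$, where
\[
F_s=-\frac1N\X^\top\Big(\ell''(u_s,Y)\eta[\bar r_s]+\big(\ell''(u_s,Y)-\ell''(\bar u_s,Y)\big)\dot{\bar u}_s\Big)+PG[\dot{\bar r}_s].
\]
The difference of second derivatives is at most $K|h_s|$ in absolute value. By \eqref{eq:h} and Lemma~\ref{lem:omega}(a) with $\omega=\dot{\bar u}_s^2$,
\[
|F_s|_-^2\lesssim\|\eta[\bar r_s]\|_N^2+\|\dot{\bar u}_s\eta[A_s]\|_N^2+|PG[\dot{\bar r}_s]|_-^2+W_s|\delta_s|_+^2,
\]
where $W_s=\|\dot{\bar u}_s^2\|_N+(d_1/N)\max_i\dot{\bar u}_{s,i}^2$. Since $|\dot{\bar r}|\le K|\dot{\bar u}|$, Lemma~\ref{lem:force} and H\"older's inequality bound the expectation of the first three terms by $C\varrho^2(1+\|\dot{\bar u}_s\|_{\psi_2}^2)$. Also
\[
\E W_s\lesssim\Big(1+\frac{d_1\log N}N\Big)\|\dot{\bar u}_s\|_{\psi_2}^2,
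\]
so $\int W_s=O_P(1)$ by Lemma~\ref{lem:eff}(c).

Now apply Lemma~\ref{lem:energy} to $\chi\dot\delta$. It vanishes at $s=1/2$, and its forcing term is $\dot\delta+\chi F$. Together with \eqref{eq:interp}, this yields
\[
E_1:=\int\chi^2|\dot\delta|_+^2\le O_P(\varrho^2)+O_P(1)\sup\chi^2|\delta|_+^2\le O_P(\varrho^2)+O_P(1)\big(E_0+\sqrt{E_0E_1}\big).
\]
Hence $E_1=O_P(\varrho^2)$, and \eqref{eq:interp} gives $|\delta_1|_+=O_P(\varrho)$.

\emph{Ridge.} Here $\hat\beta=\X^\top r(u,Y)/N$, and the same computation gives
\begin{equation}\label{eq:dr}
(I+M)\delta=-\X^\top(D\eta[\bar r])/N+PG[\bar r].
\end{equation}
Lemmas~\ref{lem:energy} and~\ref{lem:force} show that $|\delta|_+$ and $\|h\|_N$ are $O_P(\varrho)$.
\end{proof}

With \eqref{eq:risk}, this already gives $\cE(\hat\beta)=O_P(\cR)$.

\section{Proof of the lower bound and of the exact constant}\label{sec:lower}

We show that when the bias is small, the fluctuation is that of a linear spectral method. This requires the effective flow to be near $\beta^*$ for most of the time, and not only at the end.

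\subsection{The population flow}

Let $\beta_s^\circ$ be the gradient flow of $L$ started from zero. The function $\cE(\beta_s^\circ)$ is non-increasing, so $\|\beta_s^\circ\|_\Sigma\lesssim1$ by \eqref{eq:risk}. By convexity, $\frac d{ds}\frac12|\beta_s^\circ-v|^2\le\cE(v)-\cE(\beta_s^\circ)$. Thus, for all $v$ and $s_0\ge0$,
\begin{equation}\label{eq:evi}
\cE(\beta^\circ_{s_0+1})\le\int_{s_0}^{s_0+1}\cE(\beta_s^\circ)\,ds\le\cE(v)+\tfrac12|\beta_{s_0}^\circ-v|^2 .
\end{equation}

\begin{Lemma}\label{lem:pop}
We have $\int_0^1\|\bar\beta_s-\beta_s^\circ\|_\Sigma^2\,ds\lesssim d_1^2/N^2$, and
\[
\cE(\beta_2^\circ)\lesssim\cE(\bar\beta_1)+\frac{d_1^2}{N^2},\qquad\cE(\bar\beta_1)\lesssim\cE(\beta_{1/2}^\circ)+\frac{d_1^2}{N^2}.
\]
\end{Lemma}
\begin{proof}
Let $f=\bar\beta-\beta^\circ$, and let $\tilde D_s$ be the average of $\ell''(\cdot,Y)$ between $\ip X{\beta_s^\circ}$ and $\bar u_s$. Then
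\[
\dot f=-\E[\tilde D_sXX^\top]f-\E[X\tilde D_sa_s].
\]
By \eqref{eq:curv} and Lemmas~\ref{lem:energy} and~\ref{lem:eff}, $|f_1|^2+\int_0^1|f|_+^2\lesssim d_1^2/N^2$. This is the first claim. The second follows from \eqref{eq:evi} with $s_0=1$ and $v=\bar\beta_1$.

For the third, consider the Bregman divergence
\[
\Theta_s=\E\big[\ell(\bar u_s,Y)-\ell(u^*,Y)+\xi(\bar u_s-u^*)\big].
\]
By Taylor's formula and \eqref{eq:curv},
\[
c\|\bar\beta_s-\beta^*\|_\Sigma^2-Cd_1^2/N^2\le\Theta_s\le K\|\bar u_s-u^*\|_{L^2}^2 .
\]
Since $\E[X\xi]=0$,
\[
\dot\Theta_s=-|\dot{\bar\beta}_s|^2-\E[\kappa\bar r_s(\bar r_s-\xi)]\le C\frac{d_1}N\|\bar u_s-u^*\|_{L^2}.
\]
Integrate from $s$ to $1$ and average over $s\in[1/2,1]$. This gives $\Theta_1\lesssim\int_{1/2}^1\|\bar u_s-u^*\|_{L^2}^2\,ds+d_1^2/N^2$. By the first claim, this is $\lesssim\cE(\beta_{1/2}^\circ)+d_1^2/N^2$.
\end{proof}

The next proof uses the logarithmic convexity method for backward uniqueness \cite{AN}.

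\begin{Lemma}\label{lem:back}
If $\cE(\bar\beta_1)\to0$, then $\int_0^1\|\bar u_s-u^*\|_{L^2}^2\,ds\to0$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:pop}, $\cE(\beta_2^\circ)\to0$, and it suffices to show that $\cE(\beta^\circ_{s_0})\to0$ for each fixed $s_0\in(0,1]$. Let $v_s=\dot\beta_s^\circ$, $\Psi_s=|v_s|^2$ and $H_s=\nabla^2L(\beta_s^\circ)\succeq c\Sigma$. Then $\dot v=-H_sv$, so $\Psi$ is non-increasing. Also $\frac d{ds}\cE(\beta_s^\circ)=-\Psi_s$. It follows that
\[
\Psi_s\lesssim1/s,\qquad\Psi_3\le\cE(\beta_2^\circ)\to0,\qquad\cE(\beta_{s_0}^\circ)\le\cE(\beta_2^\circ)+2\Psi_{s_0}.
\]
Suppose that $\Psi_{s_0}\ge\gamma>0$ along a subsequence. In the rest of this proof, constants may depend on $s_0$ and $\gamma$. The vector $v$ solves a linear equation, so it never vanishes. Put
\[
\Lambda_s=\frac{\ip{v_s}{H_sv_s}}{\Psi_s}=-\frac12\frac d{ds}\log\Psi_s .
\]
As $\Psi_{s_0/2}/\Psi_{s_0}\lesssim1$, there is $s_1\in[s_0/2,s_0]$ with $\Lambda_{s_1}\lesssim1$. By Cauchy--Schwarz, $\Lambda^2\le|H_sv|^2/\Psi$. Therefore
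\[
\dot\Lambda=\frac{\ip v{\dot H_sv}-2|H_sv|^2}\Psi+2\Lambda^2\le\frac{K\,\E|\ip Xv|^3}\Psi\le C\|v\|_\Sigma\Lambda .
\]
Moreover $\int_{s_1}^3\|v\|_\Sigma^2\lesssim\int_{s_1}^3\ip v{H_sv}\le\Psi_{s_1}\lesssim1$. So $\Lambda\lesssim1$ on $[s_1,3]$, and $\Psi_3\gtrsim\Psi_{s_1}\ge\gamma$. This is a contradiction.
\end{proof}

\subsection{Linearization of the fluctuation}

Let $G_*=G[\xi]=N^{-1}\sum_iX_i\xi_i$.

\begin{Proposition}\label{prop:lin}
If $\cE(\bar\beta)\to0$, then for both methods $\|\hat\beta-\bar\beta-\varphi_1(H)G_*\|_\Sigma=o_P(\varrho)$.
\end{Proposition}
\begin{proof}
Consider the flow. By Lemma~\ref{lem:back} and interpolation between $L^2$ and $L^{14}$,
\begin{equation}\label{eq:L8}
\int_0^1\|\bar r_s-\xi\|_{L^8}^2\,ds\to0,\qquad\sup_s\|A_s-s\xi\|_{L^8}\to0 .
\end{equation}
Let $D_*=\ell''(u^*,Y)$. We have $\|D_s-D_*\|_N\lesssim\|\bar u_s-u^*\|_N+\|h_s\|_N$, so
\begin{equation}\label{eq:D}
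\int_0^1\|D_s-D_*\|_N^2\,ds=o_P(1).
\end{equation}

Put $\delta_s^\circ=\varphi_s(H)G_*-sQG_*$. It solves $\dot\delta^\circ=-H\delta^\circ-sHQG_*+PG_*$ with $\delta_0^\circ=0$. Therefore
\[
\delta_s^\circ=\varphi_s(H)PG_*-\Big(\int_0^ss'e^{-(s-s')H}ds'\Big)HQG_*,\qquad\dot\delta_s^\circ=e^{-sH}PG_*-\varphi_s(H)HQG_* .
\]
We have $(1+x)\varphi_s(x)\le2$ for $s\le1$, and $(1+x)e^{-sx}\le2$ for $s\ge1/2$. Since $H\asymp\Sigma$,
\begin{equation}\label{eq:dcirc}
\sup_{s\le1}|\delta_s^\circ|_++\sup_{1/2\le s\le1}|\dot\delta_s^\circ|_+\lesssim|PG_*|_-+|HQG_*|_-\lesssim\|QG_*\|_\Sigma=O_P(\varrho).
\end{equation}
By \eqref{eq:d1}, $\Delta=\delta-\delta^\circ$ solves $\dot\Delta=-M_s\Delta+F_s$, where
\begin{equation}\label{eq:F}
\begin{aligned}
F_s={}&-(M_s-H)\delta_s^\circ-\frac1N\X^\top\big(D_s\eta[A_s-s\xi]\big)+PG[\bar r_s-\xi]\\
&-\frac sN\X^\top\big((D_s-D_*)\eta[\xi]\big)-sT,\qquad\quad T=\frac1N\X^\top(D_*\eta[\xi])-HQG_* .
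\end{aligned}
\end{equation}
We claim that $\int_0^1|F_s|_-^2\,ds=o_P(\varrho^2)$, and we check the five terms in turn.

For the first, Lemma~\ref{lem:omega}(a,b) gives $|(M_s-H)\delta_s^\circ|_-\lesssim(\|D_s-D_*\|_N+o(1))|\delta_s^\circ|_+$, and we use \eqref{eq:D} and \eqref{eq:dcirc}. For the second and third, use Lemma~\ref{lem:force} and \eqref{eq:L8}. For the fourth, $D_s-D_*$ is bounded, so
\[
\|(D_s-D_*)\eta[\xi]\|_N^2\lesssim\|D_s-D_*\|_N\,\|\eta[\xi]^2\|_N ,
\]
and $\|\eta[\xi]^2\|_N=O_P(\varrho^2)$ by Lemma~\ref{lem:force}. For the last, $\E[X\xi]=0$ gives
\[
T=\frac1{N^2}\sum_{i\ne j}(D_{*i}X_iX_i^\top-H)QX_j\xi_j-\frac1NHQG_*+\frac1N\X^\top\big(D_*(\lambda-\kappa)\xi\big).
\]
The last two terms have $|\cdot|_-$ norm $O_P(\sqrt{d_2}/N)$. Each term of the double sum is centered in $i$ and in $j$ separately. So the normalized sum has second moment at most
\[
\frac{2K^2}{N^2}\E\big[\ip{X_1}{QX_1}\ip{X_1}{QX_2}^2\xi_2^2\big]\lesssim\frac{d_1d_2}{N^2}=o(\varrho^2).
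\]
This proves the claim.

Lemma~\ref{lem:energy} now gives $\int_0^1|\Delta|_+^2=o_P(\varrho^2)$. By the bound on $E_1$ and \eqref{eq:dcirc}, $\int_{1/2}^1\chi^2|\dot\Delta|_+^2=O_P(\varrho^2)$. So \eqref{eq:interp} gives $|\Delta_1|_+=o_P(\varrho)$. We conclude with Lemma~\ref{lem:force} and \eqref{eq:L8}, since
\[
\hat\beta_1-\bar\beta_1-\varphi_1(H)G_*=\Delta_1+QG[A_1-\xi].
\]

For ridge, $\|\bar u-u^*\|_{L^2}\to0$ follows directly from the hypothesis and Lemma~\ref{lem:eff}. Put $\delta^\circ=(I+H)^{-1}G_*-QG_*$, so that $(I+H)\delta^\circ=PG_*-HQG_*$ and $|\delta^\circ|_+=O_P(\varrho)$. By \eqref{eq:dr}, $(I+M)(\delta-\delta^\circ)$ equals the expression \eqref{eq:F} with $s=1$ and $A=\bar r$. The same five bounds and the second part of Lemma~\ref{lem:energy} finish the proof.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

Suppose that the theorem fails for some $\varepsilon$. Taking $C_\varepsilon=1,2,\dots$ produces a sequence of problems with $(1+d_1)\log N/N\to0$, along which one of its assertions fails. In view of Proposition~\ref{prop:track}, we reach a contradiction if we show that, along a subsequence, both $\cE(\hat\beta)/\cR$ and its inverse are $O_P(1)$, and that this ratio tends to $1$ in probability if $d_2\to\infty$.

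If $\cE(\bar\beta)$ stays bounded away from zero along a subsequence, the ratio tends to $1$. This follows from Proposition~\ref{prop:track}, because $\cE$ is Lipschitz on bounded sets for $\|\cdot\|_\Sigma$.

Otherwise $\cE(\bar\beta)\to0$. Put $b=H^{1/2}(\bar\beta-\beta^*)$, $J=H^{1/2}\varphi_1(H)$ and $S=JG_*$. By \eqref{eq:risk} and Proposition~\ref{prop:lin},
\[
2\cE(\hat\beta)=(1+o_P(1))\big(|b+S|+o_P(\varrho)\big)^2,\qquad2\cR=(1+o(1))\,\E|b+S|^2 ,
\]
where $\E|b+S|^2=|b|^2+V/N$. The vector $S$ is an average of independent centered vectors with covariance $\Gamma=J\Xi J^\top$. We have $\Tr\Gamma=V$, $\|\Gamma\|_{\mathrm{op}}\lesssim1$ and $\E|\xi JX|^4\lesssim V^2$. Expanding the square,
\[
\mathrm{Var}\,|b+S|^2\lesssim\frac{|b|^2\|\Gamma\|_{\mathrm{op}}}N+\frac{\Tr\Gamma^2}{N^2}+\frac{V^2}{N^3}\lesssim\Big(\frac{\|\Gamma\|_{\mathrm{op}}}V+\frac1N\Big)\big(\E|b+S|^2\big)^2 .
\]
If $\|\Gamma\|_{\mathrm{op}}/V\to0$, as happens when $d_2\to\infty$, the ratio tends to $1$ by Chebyshev's inequality.

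If not, $\|\Gamma\|_{\mathrm{op}}/V$ is bounded below along a subsequence. Let $v$ be a top unit eigenvector of $\Gamma$. Since $\E\ip{\xi JX}v^4\lesssim\|\Gamma\|_{\mathrm{op}}^2$, Lyapunov's theorem shows that $\ip Sv$, once standardized, converges to a standard normal law. Hence, whatever $b$ is,
\[
\lim_{x\downarrow0}\ \limsup\ \bP\big(|b+S|^2\le xV/N\big)=0 .
\]
Together with $|S|=O_P(\varrho)$, this shows that the ratio and its inverse are $O_P(1)$. \qed

\section{Proofs of Theorems~\ref{thm:logit} and~\ref{thm:dom}}

By Theorem~\ref{thm:main}, it suffices to bound the deterministic quantities $\cR$. The proof of Lemma~\ref{lem:pop} uses only Lemma~\ref{lem:eff}, so it is valid under \eqref{eq:regime}. The terms $d_1^2/N^2$ can be removed when $d_1^2\lesssim Nd_2$, because $\cR\gtrsim d_2/N$.

\subsection{Proof of Theorem~\ref{thm:logit}}

By Lemma~\ref{lem:pop}, it is enough to prove
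\begin{equation}\label{eq:goal}
B(s/4)\lesssim\cE(\beta_s^\circ)\lesssim B(cs)\qquad\text{for all }s\ge0 .
\end{equation}
Assume $\beta^*\ne0$, and put $\theta^*=\Sigma^{1/2}\beta^*$ and $\theta_s=\Sigma^{1/2}\beta_s^\circ$. For $Z_1$ standard normal, let $k(x)=\E\mu'(xZ_1)$. This function is non-increasing on $\R_+$, and $k(0)=1/4$. Gaussian integration by parts gives
\[
\dot\theta_s=\Sigma\big(k(|\theta^*|)\theta^*-k(|\theta_s|)\theta_s\big).
\]
Use $x=\int_0^sk(|\theta_{s'}|)\,ds'$ as the new time, so that $cs\le x\le s/4$. The coordinates of $\theta^*-\theta_s$ are $\psi_j(x)\theta_j^*$, where
\begin{equation}\label{eq:psi}
\psi_j(x)=e^{-\sigma_jx}+\int_0^x\sigma_je^{-\sigma_j(x-y)}w(y)\,dy,\qquad w=1-\frac{k(|\theta^*|)}{k(|\theta_s|)}\le1 .
\end{equation}
As long as $|\theta_s|\le|\theta^*|$, we have $w\ge0$, hence $0<\psi_j\le1$, hence $|\theta_s|<|\theta^*|$. So these inequalities hold at all times. In particular $\psi_j\ge e^{-\sigma_jx}$, which gives the lower bound in \eqref{eq:goal}.

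For the upper bound, let $\pi$ be the probability measure with weights $(\theta_j^*)^2/|\theta^*|^2$, and let $g=\sum_j\pi_j\psi_j$. Put $\rho=|\theta_s|/|\theta^*|$. By Jensen's inequality, $\rho\ge1-g$. The function $xk(x)=\E[Z_1\mu(xZ_1)]$ has derivative at least $c$ on $[0,K]$. Therefore $k(|\theta^*|)-\rho k(|\theta_s|)\ge c(1-\rho)$, and
\[
w\le q(1-\rho)\le qg\qquad\text{for a constant }q\in(0,1).
\]
Let $S,S_1,S_2,\dots$ be independent, with $\bP(S>x)=\Phi(x):=\sum_j\pi_je^{-\sigma_jx}$. Averaging \eqref{eq:psi} gives the renewal inequality $g(x)\le\Phi(x)+q\,\E[g(x-S);\,S\le x]$. Iterating,
\[
g(x)\le\sum_{n\ge1}q^{n-1}\,\bP(S_1+\dots+S_n>x).
\]
Fix $x>0$, put $\vartheta=(1-q)/2$, and define $\Lambda$ by $\Phi(\vartheta x)=e^{-\Lambda\vartheta x}$. Since $\Phi$ is log-convex, $\Phi(y)\le e^{-\Lambda y}$ for $y\le\vartheta x$. Hence $\E e^{\vartheta\Lambda\min(S,\vartheta x)}\le(1-\vartheta)^{-1}$. Truncating the $S_i$ at $\vartheta x$ and applying Chernoff's bound,
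\[
\bP(S_1+\dots+S_n>x)\le\big(n+(1-\vartheta)^{-n}\big)\Phi(\vartheta x).
\]
As $q<1-\vartheta$, we obtain $g(x)\lesssim\Phi(\vartheta x)$. Splitting the integral in \eqref{eq:psi} at $x/2$ now gives $\psi_j(x)\le e^{-\sigma_jx/2}+C\Phi(\vartheta x/2)$. By Jensen's inequality, $\sum_j\pi_j\psi_j(x)^2\lesssim\Phi(\vartheta x)$. This is the upper bound in \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:dom}}

Let $\mathcal B=\|(I+tH)^{-1}\beta^*\|_H^2$. By Lemma~\ref{lem:pop}, it suffices to show that, for $t=1$,
\begin{equation}\label{eq:dom}
\mathcal B\lesssim\cE(\bar\beta^{\Ri})+d_1^2/N^2\qquad\text{and}\qquad\cE(\beta_{1/2}^\circ)\lesssim\mathcal B .
\end{equation}

For the first inequality, let $e=\bar\beta^{\Ri}-\beta^*$. By \eqref{eq:effr}, $(I+H)e=-\beta^*+F$ with $F=\E[X(\bar r-\xi)]+He$. By \eqref{eq:mom} and Lemma~\ref{lem:eff}, $\|F\|_{H^{-1}}\lesssim\|e\|_\Sigma+d_1/N$. Hence
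\[
\mathcal B^{1/2}\le\|e\|_H+\|F\|_{H^{-1}}\lesssim\|e\|_\Sigma+d_1/N .
\]

For the second, let $\mathcal A=\ip{\beta^*}{H(I+H)^{-1}\beta^*}$. By Cauchy--Schwarz, $\mathcal A^2\le\|\beta^*\|_H^2\mathcal B\lesssim\mathcal B$. Inequality \eqref{eq:evi} with $v=H(I+H)^{-1}\beta^*$ gives $\int_0^1\cE(\beta_s^\circ)\,ds\lesssim\mathcal A$, and therefore $\cE(\beta^\circ_{1/8})\lesssim\mathcal A$. The error $e_s=\beta_s^\circ-\beta^*$ solves $\dot e=-He+F_s$, where $\|F_s\|_{H^{-1}}\lesssim\|e_s\|_\Sigma^2\lesssim\cE(\beta_s^\circ)$ by Taylor's formula and \eqref{eq:mom}. For $s\in[1/4,1/2]$, write
\[
e_s=-e^{-sH}\beta^*+\int_0^{1/8}e^{-(s-s')H}F_{s'}\,ds'+f_s,\qquad\dot f=-Hf+F,\quad f_{1/8}=0 .
\]
In the norm $\|\cdot\|_H$, the first term is $\lesssim\mathcal B^{1/2}$. The second is $\lesssim\mathcal A$, because $\|He^{-xH}\|_{\mathrm{op}}\le1/x$. By Lemma~\ref{lem:energy}, $\int_{1/8}^1\|f_s\|_H^2\,ds\lesssim\mathcal A^2$. Since $\cE(\beta_s^\circ)$ is non-increasing,
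\[
\cE(\beta_{1/2}^\circ)\le4\int_{1/4}^{1/2}\cE(\beta_s^\circ)\,ds\lesssim\mathcal B+\mathcal A^2\lesssim\mathcal B .\qed
\]

\section{Proof of Theorem~\ref{thm:sep}}

We return to the original time scale, and take $\kappa=d_1/N$.

\paragraph{Item 2.} Take $p=\lceil\sqrt N\rceil$, $\Sigma=\diag(1,N^{-1/4}I_{p-1})$ and $\beta^*=e_1$. For large $N$, both \eqref{eq:regime} and $d_1^2\le Nd_2$ hold for all $t$. Theorem~\ref{thm:logit} with $t=C\log N$ gives the bound for gradient flow. For ridge, \eqref{eq:dom} gives
\[
\cR\gtrsim\mathcal B+\frac{d_2}N\gtrsim\frac1{(1+t)^2}+N^{-1/2}\min(1,t^2N^{-1/2})\gtrsim N^{-1/2}.
\]

\subsection{The problem for item 1}

Let $\tau=N^{-3/7}$ and $n=\lceil N^{12/7}\rceil$, so that $1/N=\tau^{7/3}$ and $N/n\asymp\tau^{5/3}$. For a small constant $c_0\le1$ chosen below, take
\[
\Sigma=\diag(1,\gamma,\sigma I_n),\quad\gamma=c_0\tau^{1/2},\quad\sigma=\frac{\tau N}n,\qquad\theta^*:=\Sigma^{1/2}\beta^*=(1,\tau,0,\dots,0).
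\]
Write $X=\Sigma^{1/2}Z$ and $t_1=\tau^{-5/6}$. Uniformly in $t\le t_1$,
\begin{equation}\label{eq:dims}
\kappa=(1+o(1))\,t\tau\lesssim\tau^{1/6},\qquad\frac{d_2}N\lesssim\tau^{7/3}+\tau^{5/3}(t\tau)^2 .
\end{equation}
In particular \eqref{eq:regime} holds for $t\le t_1$ and large $N$. Let $\bar\theta=\Sigma^{1/2}\bar\beta$. Its norm is bounded, by Lemma~\ref{lem:eff}. Its last $n$ coordinates vanish by uniqueness, because the corresponding $Z_j$ are centered and independent of $(Z_1,Z_2,Y)$. We write $\bar\theta_1=1+e$.

We use two formulas for both methods. First, write $\bar r=R(Z,Y)$, and note that $|R|\le1$. Gaussian integration by parts gives
\begin{equation}\label{eq:stein}
\E[Z_j\bar r]=\bar c\,\theta_j^*+\E\,\partial_jR(Z,Y),\qquad\bar c=\E\big[\mu'(u^*)(R(Z,1)-R(Z,0))\big]\in[-1,1].
\end{equation}

Second, suppose that $|\bar\theta_2|\lesssim\tau$ and $|a|\le k$ for a number $k\le1$. Put $b=\E[a|Z]$ and $\tilde a=a-k\xi$. We have
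\[
\bar r=\xi-\big[\mu(\bar u)-\mu(u^*+a)\big]-\big[\mu(u^*+a)-\mu(u^*)\big].
\]
Apply the mean value theorem to the first bracket and expand the second to order two. We have $\E[\xi|Z]=0$, $\E[\xi^2|Z]=\mu'(u^*)$ and $|a^2-k^2\xi^2|\le2k|\tilde a|$. This yields
\begin{gather}
\E[Z_1\bar r]=-m_1e+c_*k^2+O\big(\tau+\|b\|_{L^2}+k\|\tilde a\|_{L^2}+k^3\big),\label{eq:exp}\\
\|\E[\bar r|Z]\|_{L^2}\lesssim|e|+\tau+\|b\|_{L^2}+k^2,\qquad\|\bar r-\xi\|_{L^2}\lesssim|e|+\tau+k .\label{eq:exp2}
\end{gather}
Here $m_1\in[c,1/4]$ by \eqref{eq:curv}, and
\[
c_*=-\tfrac12\E[Z_1\mu'(Z_1)\mu''(Z_1)]>0,
\]
because $\mu''(z)$ has the sign of $-z$. (Replacing $u^*$ by $Z_1$ in this constant costs $O(\tau)$.) The term $c_*k^2$ is the inflation.

\subsection{Ridge cancels the inflation}

Let $t=x\tau^{-2/3}$, with $x$ in a fixed compact subset of $(0,\infty)$. By \eqref{eq:effr}, $\partial_jR=-\bar\theta_j\mu'(\bar u)/(1+\kappa\mu'(\bar u))$. So \eqref{eq:stein} gives
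\begin{equation}\label{eq:rid}
\bar\theta_j=\frac{\bar c\,\theta_j^*}{\bar m+1/(t\sigma_j)}\quad(j=1,2),\qquad\bar m=\E\frac{\mu'(\bar u)}{1+\kappa\mu'(\bar u)}\ge c .
\end{equation}
In particular $|\bar\theta_2|\lesssim\tau$. Take $k=\kappa\asymp\tau^{1/3}$. Then $b=\kappa\E[\bar r|Z]$ and $\tilde a=\kappa(\bar r-\xi)$, so \eqref{eq:exp2} gives $\|b\|_{L^2}+k\|\tilde a\|_{L^2}=O(\kappa|e|+\tau)$. Since $\E[Z_1\bar r]=(1+e)/t$, formula \eqref{eq:exp} becomes
\[
(m_1+o(1))\,e=\tau^{2/3}\big(c_*x^2-1/x+o(1)\big).
\]
The right-hand side is negative for small $x$ and positive for large $x$. The minimizer of \eqref{eq:moreau} is continuous in $t$, so $e=0$ for some $t\asymp\tau^{-2/3}$. At this $t$, \eqref{eq:rid} gives $\bar c=\bar m+1/t$. Hence
\[
|\bar\theta_2-\theta_2^*|\le\frac\tau{\bar mt\gamma}=O(\tau^{7/6}).
\]
With \eqref{eq:dims}, we get $\cR=O(\tau^{7/3})=O(1/N)$, and Theorem~\ref{thm:main} applies.

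\subsection{Gradient flow does not}

\paragraph{Times $t\le t_1$.} Let $\tilde\tau=\kappa/t\in[\tau/2,2\tau]$ and $k_s=\tilde\tau s$, so that $|a_s|\le k_s\lesssim\tau^{1/6}$. The constants below do not depend on $c_0$.

We first treat the weak direction. Let $\Upsilon=\sup_{s\le t}|\bar\theta_2(s)|$. We have $\partial_2R=-\mu'(\bar u)(\bar\theta_2+\partial_2a)$ and $\partial_2\dot a=\tilde\tau\,\partial_2R$. Hence $|\partial_2a_s|\le k_s\Upsilon$, and \eqref{eq:stein} gives
\[
\dot{\bar\theta}_2=\gamma\big(-\bar\theta_2\,\E\mu'(\bar u_s)+O(\tau+\tau^{1/6}\Upsilon)\big),\qquad\E\mu'(\bar u_s)\ge c .
\]
So $\Upsilon\lesssim\tau+\tau^{1/6}\Upsilon$, which means $\Upsilon\lesssim\tau$. In turn $|\bar\theta_2(t)|\lesssim\gamma t\tau$. There is thus a constant $c_1\le1$ such that
\begin{equation}\label{eq:early}
|\bar\theta_2(t)-\theta_2^*|\ge\tau/2\qquad\text{if }t\le c_1/\gamma .
\end{equation}

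We now treat the strong direction. Let $I_s=\int_0^s|e|$. We have $\dot b=\tilde\tau\E[\bar r|Z]$ and $\dot{\tilde a}=\tilde\tau(\bar r-\xi)$. By \eqref{eq:exp2} and Gronwall's lemma,
\[
\|b_s\|_{L^2}+k_s\|\tilde a_s\|_{L^2}\lesssim\tau I_s+\tau+k_s^3 .
\]
By \eqref{eq:exp},
\[
\dot e=-m_1(s)e+c_*k_s^2+O(\tau+\tau I_s+k_s^3),\qquad e(0)=-1 .
\]
Since $m_1\ge c$, this implies $I_s\lesssim1+s(\tau+\tau I_s+k_s^2)$. As $s\tau\to0$, we get $\tau I_s\lesssim\tau+k_s^3$. So for large $N$,
\[
\dot e\ge-m_1(s)e+\tfrac12c_*k_s^2-C\tau .
\]
Since $c\le m_1\le1/4$, it follows that $e(t)\ge-\exp(-ct)+c(t\tau)^2-C\tau$ for $t\ge2$. Hence there is a constant $C_1\ge1$ such that
\begin{equation}\label{eq:late}
e(t)\gtrsim(t\tau)^2\qquad\text{if }C_1\tau^{-1/2}\le t\le t_1 .
\end{equation}

Choose $c_0=c_1/C_1$. Then \eqref{eq:early} and \eqref{eq:late} cover all $t\le t_1$, and they give
\[
\|\bar\beta_t-\beta^*\|_\Sigma\gtrsim\tau+(t\tau)^2 .
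\]
By \eqref{eq:dims}, $\sqrt{d_2/N}$ is negligible compared with the right-hand side, uniformly in $t\le t_1$. The first bound of Theorem~\ref{thm:main} and \eqref{eq:risk} give $\cE(\hat\beta_t^{\GF})\gtrsim\tau^2=N^{-6/7}$ with probability at least $1-\varepsilon$.

\paragraph{Times $t>t_1$.} We have $\hat\beta_t=\X^\top\hat A_t/N$, where $\hat A_t=\int_0^t(Y-\mu(u_s))\,ds\in\R^N$. Each coordinate of the integrand has constant sign, so $|\hat A_{t,i}|$ is non-decreasing in $t$. Apply Lemma~\ref{lem:omega}(d) with parameter $t_1$. With probability tending to one, at each $s\le t_1$, at least half of the coordinates of $u_s$ are bounded by a constant. The corresponding residuals are at least $c$ in absolute value. Therefore
\[
\|\hat A_t\|_N\ge\frac1N\sum_i|\hat A_{t_1,i}|\gtrsim t_1\qquad\text{for all }t\ge t_1 .
\]
Let $\mathbb Z$ be the $N\times n$ standard Gaussian matrix formed by the last $n$ coordinates of the $Z_i$. Since $n/N\to\infty$, its smallest singular value exceeds $\sqrt n/2$ with probability tending to one. As $\beta^*$ vanishes on these coordinates,
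\[
\|\hat\beta_t-\beta^*\|_\Sigma^2\ge\frac{\sigma^2}{N^2}|\mathbb Z^\top\hat A_t|^2\gtrsim\frac{\sigma^2n}Nt_1^2=\tau^2\frac Nnt_1^2\asymp\tau^2 .
\]
By \eqref{eq:risk}, $\cE(\hat\beta_t^{\GF})\gtrsim N^{-6/7}$. \qed

\section{Auxiliary results}\label{sec:aux}

We use the notation of Section~\ref{sec:upper}, with $t=1$. We need the matrix deviation inequality \cite{LMPV}. Let $\mathbb Z$ have $n$ independent isotropic rows of sub-Gaussian norm at most $K$. Let $\mathcal T$ be a bounded set with Gaussian width $w(\mathcal T)$. Then, with probability at least $1-2e^{-x^2}$,
\begin{equation}\label{eq:mdi}
\sup_{v\in\mathcal T}\big||\mathbb Zv|-\sqrt n|v|\big|\le CK^2\big(w(\mathcal T)+x\sup_{v\in\mathcal T}|v|\big).
\end{equation}
Unless stated otherwise, we apply it to the rows $\Sigma^{-1/2}X_i$ and to $\mathcal T=\{\Sigma^{1/2}v:|v|_+\le1\}$. This set has width at most $\sqrt{d_1}$ and radius $\|P\|_{\mathrm{op}}^{1/2}\le1$.

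\subsection{Proof of Lemma~\ref{lem:eff}}

(a) By \eqref{eq:mom}, $\|\lambda(X)\|_{L^8}\lesssim d_1/N$. By \eqref{eq:mdi} with $n=1$, we have $N\lambda(X)\le C(d_1+\|P\|_{\mathrm{op}}x^2)$ with probability at least $1-2e^{-x^2}$. Since $Cd_1\le N$,
\[
\|(\lambda(X)-1)_+\|_{L^8}\lesssim\|P\|_{\mathrm{op}}/N\le\sqrt{d_2}/N .
\]
Suppose now that the coordinates $Z_j=\ip X{e_j}/\sqrt{\sigma_j}$ are independent. Then $N\lambda(X)-d_1=\sum_j\frac{\sigma_j}{1+\sigma_j}(Z_j^2-1)$ has $L^8$ norm $\lesssim\sqrt{d_2}$, by the Marcinkiewicz--Zygmund inequality.

(b) For the flow,
\[
\frac d{ds}\E\,\ell(\bar u_s,Y)=-|\dot{\bar\beta}_s|^2-\E[\kappa\bar r_s^2].
\]
So $\E\,\ell(\bar u_s,Y)$ and $\int_0^1|\dot{\bar\beta}|^2$ are at most $L(0)\lesssim1$. Since $r^2\le2K\ell$, both $\bar r_s$ and $a_s$ are bounded in $L^2$. Therefore
\[
L(\bar\beta_s)\le\E\,\ell(\bar u_s,Y)+\|\bar r_s\|_{L^2}\|a_s\|_{L^2}+K\|a_s\|_{L^2}^2\lesssim1 .
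\]
With \eqref{eq:risk}, this gives $|\bar\beta_s|_+\lesssim1$. By Gronwall's lemma, pointwise,
\[
\sup_s|a_s|\lesssim\ell(0,Y)^{1/2}+\int_0^1|\ip X{\bar\beta_s}|\,ds ,
\]
and the $\psi_2$ bounds follow.

For ridge, comparing \eqref{eq:moreau} with its value at zero gives $\E\,\ell(\bar u,Y)+|\bar\beta|^2/2\le L(0)$. As above, $|\bar\beta|_+\lesssim1$. Since $r(\cdot,y)$ is decreasing, $|\bar r|\le|r(\ip X{\bar\beta},Y)|$, which gives the $\psi_2$ bounds. In both cases $\|a_s\|_{L^4}\le\|\kappa\|_{L^8}\|A_s\|_{L^8}\lesssim d_1/N$.

(c) There is $s_0\le1/2$ with $|\dot{\bar\beta}_{s_0}|\lesssim1$. The velocity solves
\[
\ddot{\bar\beta}=-\E[\ell''(\bar u_s,Y)XX^\top]\dot{\bar\beta}-\E[X\ell''(\bar u_s,Y)\kappa\bar r_s].
\]
By \eqref{eq:mom}, \eqref{eq:curv} and Lemma~\ref{lem:energy}, $\int_{1/2}^1\|\dot{\bar\beta}_s\|_\Sigma^2\,ds\lesssim1$. Finally, $\dot{\bar u}=\ip X{\dot{\bar\beta}}+\kappa\bar r$. \qed

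\subsection{Proof of Lemma~\ref{lem:omega}}

(a) Apply \eqref{eq:mdi} to each set $\mathcal S\subset\{1,\dots,N\}$ of size $n\ge1$, with $x^2=2n\log(eN/n)$. The total failure probability is at most $2\sum_n(eN/n)^{-n}\lesssim1/N$. Outside this event, for all $\mathcal S$ and $v$,
\[
\sum_{i\in\mathcal S}\ip{X_i}v^2\lesssim\Big(d_1+\sum_{j\le|\mathcal S|}\log\frac{eN}j\Big)|v|_+^2 .
\]
Take $\mathcal S=\{i:\omega_i>y\}$ and integrate over $0\le y\le\|\omega\|_\infty$. With $\omega^\downarrow$ the decreasing rearrangement of $\omega$,
\[
\sum_i\omega_i\ip{X_i}v^2\lesssim\Big(d_1\|\omega\|_\infty+\sum_j\omega_j^\downarrow\log\frac{eN}j\Big)|v|_+^2 .
\]
Conclude by Cauchy--Schwarz, since $\sum_j\log^2(eN/j)\lesssim N$.

(b) Apply \eqref{eq:mdi} with $x^2=\log N$ to the isotropic rows $\ell''(u_i^*,Y_i)^{1/2}H^{-1/2}X_i$ and to the set $\{H^{1/2}v:|v|_+\le1\}$. The error is $C\sqrt{(d_1+\log N)/N}\,|v|_+^2$. In the same way,
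\[
\big|\|\X v\|_N^2-\|v\|_\Sigma^2\big|\le o(1)|v|_+^2\qquad\text{for all }v.
\]

We also include in $\Omega$ the event that $L_N(0)$, $\|Y\|_N$, $\|u^*\|_N$ and $\|\sup_s|a_s|\|_N$ are $\lesssim1$. By Chebyshev's inequality, its probability tends to one.

(c) Let $\omega_i$ be the indicator of $|U_i|+|Y_i|>R$, so that $\|\omega\|_N\lesssim1/R$. For a large constant $R$, part (a) gives
\[
\ip v{M(U)v}\ge m(R)\Big(\|\X v\|_N^2-\frac1N\sum_i\omega_i\ip{X_i}v^2\Big)\ge m(R)\Big(\frac12|v|_+^2-|v|^2\Big).
\]

(d) The bound on $\bar u_s$ follows from (a) and Lemma~\ref{lem:eff}(b). It remains to show $|\hat\beta_s|_+\lesssim1$. For both methods, $L_N(\hat\beta_s)\le L_N(0)$ and $|\hat\beta_s|^2\le2L_N(0)$.

Let $v_0$ minimize $L+|\cdot|^2/2$. Then $|v_0|_+\lesssim1$ by \eqref{eq:risk}, and $\nabla L(v_0)=-v_0$. By \eqref{eq:mom}, $g_0=\nabla L_N(v_0)+v_0$ satisfies $\E|g_0|_-^2\lesssim d_1/N$. So we may include $|g_0|_-=o(1)$ in $\Omega$.

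Put $v=\hat\beta_s-v_0$ and $\rho=|v|_+$. We have $|v|\lesssim1$, and we may assume $\rho\ge1$. The function
\[
\mathcal D(v)=L_N(v_0+v)-L_N(v_0)-\ip{\nabla L_N(v_0)}v
\]
is convex and vanishes at zero. By (c), $\mathcal D(v)\ge\rho\,\mathcal D(v/\rho)\ge c\rho-C$. On the other hand,
\[
\mathcal D(v)\le L_N(0)+|v_0||v|+|g_0|_-\rho\le C+o(1)\rho .
\]
Hence $\rho\lesssim1$. \qed

\end{document}
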